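\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\fa{\mathfrak{a}}
\newcommand*\fn{\mathfrak{n}}
\newcommand*\ind{\mathbf{1}}
\newcommand*\dd{\,\mathrm{d}}
\newcommand*\Lap{\mathcal{L}}
\newcommand*\Heat{\mathcal{H}}
\newcommand*\Abel{\mathcal{A}}
\newcommand*\hc{\mathbf{c}}
\newcommand*\Cv{\mathrm{Cv}}
\newcommand*\slc{\mathrm{sl}}
\newcommand*\crn{\mathrm{co}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
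\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical multipliers in arbitrary rank]{Spherical multipliers in arbitrary rank and a converse to transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a symmetric space of the noncompact type, and let $p\in(1,\infty)$, $p\neq2$. An $L^p(X)$-bounded spherical multiplier extends holomorphically to a tube, and its boundary value on an edge of the tube is a Euclidean $L^p$ multiplier. We prove the converse, in arbitrary rank and for arbitrary Euclidean multipliers, up to a fixed power of the Laplacian. Some loss of this kind is unavoidable. The same result holds on the Iwasawa group of $X$ in the presence of any strictly dominant drift. We deduce necessary and sufficient conditions for the boundedness of smoothing operators and of multipliers that are symbols at infinity. We also reduce the $L^p$ functional calculus of the Laplacian, in every rank, to Fourier multipliers on the line. For split adjoint groups over nonarchimedean local fields there is no loss, and we obtain a complete description of the spherical $L^p$ multipliers.
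\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $G$ be a noncompact connected semisimple Lie group with finite centre, and let $G=KAN$ be an Iwasawa decomposition. Let $X=G/K$, with origin $o$ and nonnegative Laplace--Beltrami operator $\Lap$. We write $\fa$ for the Lie algebra of $A$, $\ell=\dim\fa$ for the rank, $W$ for the Weyl group and $\rho$ for half the sum of the positive roots, counted with multiplicity. Every bounded $G$-invariant operator on $L^2(X)$ is a spherical multiplier $T_m$, where $m$ is a bounded $W$-invariant measurable function on $\fa^*$. The operator $\Lap-|\rho|^2$ corresponds to $\langle\lambda,\lambda\rangle$.

Let $\bar N$ be opposite to $N$. The solvable group $S=\bar NA$ acts simply transitively on $X$, and $\mathrm{d}\bar n\dd H$ is a right Haar measure in the coordinates $\bar ne^H$. For $\eta\in\fa^*$ and $p\in[1,\infty)$, let $L^p_\eta$ be the space of functions on $X$ with norm
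\[
\|f\|_{L^p_\eta}=\left(\int_\fa\int_{\bar N}\big|e^{(\rho-\eta)(H)}f(\bar ne^Ho)\big|^p\dd\bar n\dd H\right)^{1/p}.
\]
This scale contains two classical settings. If $\eta=(1-2/p)\rho$, then $L^p_\eta=L^p(X)$. If $\eta=0$, then $\Lap-|\rho|^2$ on $L^p_\eta$ is isometrically equivalent to the distinguished Laplacian on $L^p(S)$, studied in \cite{CGHM,HeSt}. Other values of $\eta$ add a drift to that operator, as in \cite{HMM}.

When $X$ is a real hyperbolic space, $S$ is an $ax+b$ group. Martini and Plewa \cite{MP} proved a Mihlin--H\"ormander theorem for $\eta=0$ on these groups and on their analogues of fractional dimension. They also showed that the order of smoothness needed for $L^1$-bounds at low frequency is $3/2$, whereas on the line $\fa$ it is $1/2$. So the multiplier theory of $X$ need not agree with that of $\fa$, even at bounded frequencies. We show that the two theories do agree, in every rank, as soon as $\eta$ is strictly dominant. This includes the classical problem on $L^p(X)$.

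For a distribution $k$ on $\fa$, let $\|k\|_{\Cv_p}\in[0,\infty]$ be the norm of convolution by $k$ on $L^p(\fa)$. With $\check m$ the Euclidean inverse Fourier transform of $m$, set
\[
\|m\|_{p,\eta}=\|e^{\eta}\check m\|_{\Cv_p},\qquad Q(\lambda)=\langle\lambda,\lambda\rangle+|\eta|^2+1 .
\]
Let $m$ be $W$-invariant and $\eta$ strictly dominant. Then $\|m\|_{p,\eta}$ is finite exactly when $m$ extends to a bounded holomorphic function in the interior of the tube $\fa^*+i\conv(W\eta)$, and the boundary value $m_\eta=m(\cdot+i\eta)$ is an $L^p(\fa)$ Fourier multiplier. In that case $\|m\|_{p,\eta}$ is the multiplier norm of $m_\eta$.

\begin{thm}\label{thm:main}
There is an integer $\sigma\geq1$, depending only on $X$, with the following property. If $p\in[1,\infty)$ and $\eta\in\fa^*$ is strictly dominant, then
\begin{equation}\label{eq:main}
\|m\|_{p,\eta}\leq\|T_m\|_{L^p_\eta\to L^p_\eta}\lesssim_{p,\eta}\|Q^\sigma m\|_{p,\eta}
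\end{equation}
for all bounded $W$-invariant measurable functions $m$.
\end{thm}

The first inequality is the classical transference from $S$ to $A$. The new result is the second one, in which no smoothness is assumed of $m_\eta$.

\begin{cor}\label{cor:main}
Let $p\in(1,\infty)\setminus\{2\}$ and $\eta=|2/p-1|\rho$.
\begin{enumerate}
\item\label{en:two} There holds $\|m\|_{p,\eta}\leq\|T_m\|_{L^p(X)\to L^p(X)}\lesssim_p\|Q^\sigma m\|_{p,\eta}$.
\end{enumerate}
Suppose moreover that $m$ is bounded and holomorphic in the interior of the tube.
\begin{enumerate}[resume]
\item\label{en:smooth} All the operators $\Lap^jT_m$, $j\in\NN$, are bounded on $L^p(X)$ if and only if all the functions $(Q^jm)_\eta$, $j\in\NN$, are $L^p(\fa)$ Fourier multipliers.
\item\label{en:symbol} Assume that, outside some compact set, $m_\eta$ is smooth and $|\partial^\beta m_\eta(\xi)|\lesssim_\beta|\xi|^{-|\beta|}$ for all $\beta$. Then $T_m$ is bounded on $L^p(X)$ if and only if $m_\eta$ is an $L^p(\fa)$ Fourier multiplier.
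\end{enumerate}
\end{cor}

The problem of describing the spherical multipliers of $L^p(X)$ goes back to Clerc and Stein \cite{CS}, who discovered the holomorphic extension. Stanton and Tomas \cite{ST} in rank one, and Anker \cite{An} in general, gave sufficient conditions that require regularity up to the boundary of the tube. Giulini, Mauceri and Meda \cite{GMM} obtained criteria in terms of Euclidean multiplier norms for spaces of rank one and for complex groups. In rank one there are further results in \cite{Io2,Wr}.

Less is known about boundary singularities in higher rank. Ionescu \cite{Io3} allows a singularity of Mihlin type over the single frequency $\xi=0$. Meda and Wr\'obel \cite{MW} allow singularities of Marcinkiewicz type when $X$ is a product of two spaces of rank one. To our knowledge, no criterion admitting general Euclidean multipliers was available in arbitrary rank.

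By Corollary \ref{cor:main}, the necessary condition is the only restriction on the local behaviour of $m_\eta$. For instance, let $\omega\in\fa$ be nonzero and dominant. Let $\Phi$ be bounded and holomorphic in $\{\Im z<\eta(\omega)\}$, and suppose only that its boundary value is an $L^p(\RR)$ multiplier. Then $e^{-Q(\lambda)}\prod_{\omega'\in W\omega}\Phi(\lambda(\omega'))$ is a spherical multiplier of $L^p(X)$.

Our second result says that, for functions of $\Lap$, the rank disappears altogether. For $F$ on $\RR$ and $b>0$, we define $\|F\|_{p,b}$ as above, with $\RR$ in place of $\fa$.

\begin{thm}\label{thm:lap}
There is an integer $\sigma'$, depending only on $X$, with the following property. If $p\in(1,\infty)$, $\eta$ is strictly dominant and $b=|\eta|$, then
\[
\|F\|_{p,b}\leq\big\|F\big(\sqrt{\Lap-|\rho|^2}\big)\big\|_{L^p_\eta\to L^p_\eta}\lesssim_{p,\eta}\big\|(z^2+b^2+1)^{\sigma'}F(z)\big\|_{p,b}
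\]
for all even bounded Borel functions $F$ on $\RR$. For $p\neq2$, the same bounds hold on $L^p(X)$ with $b=|2/p-1||\rho|$.
\end{thm}

One cannot take $\sigma=0$ or $\sigma'=0$. Indeed, $\cos\lambda$ is a multiplier on the line, while the wave propagator on a space of rank one loses $(\dim X-1)|1/p-1/2|$ derivatives \cite{Io1}. This obstruction comes from the local structure of $X$. It is absent for $p$-adic groups, where we obtain a full characterisation.

\begin{thm}\label{thm:padic}
Let $G$ be the group of points of a split adjoint semisimple group over a nonarchimedean local field, and $K$ its group of integral points. Let $p\in(1,\infty)\setminus\{2\}$ and $\eta=|2/p-1|\rho$. Then
\[
\|m\|_{p,\eta}\leq\|T_m\|_{L^p(G/K)\to L^p(G/K)}\lesssim_p\|m\|_{p,\eta}
\]
for all spherical multipliers $m$. Here $\|m\|_{p,\eta}$ is the norm of the boundary value $m_\eta$ as a Fourier multiplier of $L^p(\ZZ^\ell)$.
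\end{thm}

For homogeneous trees, and so in rank one, this is due to Celotto, Meda and Wr\'obel \cite{CMW}.

We point out two limitations. First, we do not find the optimal $\sigma$, and in rank one the results cited above are more precise at high frequency. Second, we do not treat singular $\eta$. The sharpness of the order $3/2$ in \cite[Section 5.2]{MP} shows that \eqref{eq:main} is false for $\eta=0$ and $p=1$.

\subsection{Proof strategy}

Let $\kappa$ be the convolution kernel of $T_m$. If $\kappa\geq0$, then Herz's principle \cite{Her} shows that the norm of $T_m$ is comparable to the $L^1$-norm of $e^{\rho+\eta}\kappa$ on the Weyl chamber. To exploit the oscillation of $\kappa$, we replace this $L^1$-norm with a \emph{corner norm}. It measures the restrictions of $e^{\rho+\eta}\kappa$ to orthants parallel to the faces of the chamber, viewed as Euclidean convolution kernels.

In Section \ref{s:flats} we bound the operator by the corner norm. Along a chamber issuing from $o$, each coordinate acts on $S$ as a translation in $A$ once it exceeds a certain threshold, up to an exponentially small correction. We use transference \cite{CW} in the coordinates above the threshold, and the triangle inequality in the others. The cost is a power of the threshold, and this is integrable over the set of chambers when $\eta$ is strictly dominant. The idea of comparing polar and Iwasawa coordinates in order to apply transference on $S$ comes from Ionescu \cite{Io2,Io3}.

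In Section \ref{s:kernel} we bound the corner norm by $\|m\|_{p,\eta}$. There are two difficulties. One is that truncation to an orthant is not bounded on $\Cv_p$. However, the cone of $\conv(W\eta)$ at the vertex $\eta$ is generated by the negatives of the simple roots, and this gives exactly the decay across the walls that truncation requires. The other difficulty is that Harish-Chandra's expansion diverges on the walls. The divergence is only polynomial, and we remove it by extending the kernel holomorphically and using subharmonicity. This is in the spirit of Levinson's $\log\log$ theorem.

Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{s:proof}. In Section \ref{s:lap} we deduce Theorem \ref{thm:lap} by means of the operator-valued multiplier theorem of \cite{SW}. Section \ref{s:padic} contains the proof of Theorem \ref{thm:padic}.

\subsection*{Notation}
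The set $\NN$ includes $0$. Implicit constants may depend on $G$, $p$ and $\eta$. Exponents denoted by $C$ or $D$ depend only on $G$, and $C$ may change from line to line. Normalising constants of measures are denoted by $c$.

\section{Preliminaries}

\subsection{The space $X$ and the group $S$}

We refer to \cite{GV,Hel} for the standard facts in this subsection and the next.

Let $\Sigma^+$ be the set of positive roots, with multiplicities $d_\alpha$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, and $\omega_1,\dots,\omega_\ell$ the dual basis of $\fa$. We use the coordinates $x_j=\alpha_j(x)$ on $\fa$. For $J\subseteq\{1,\dots,\ell\}$, set
\[
\fa_J=\sum_{j\in J}\RR\,\omega_j,\qquad \fa_J^+=\sum_{j\in J}[0,\infty)\,\omega_j,\qquad x_J=\sum_{j\in J}x_j\omega_j .
\]
The closed positive chamber is denoted by $\fa^+$. We write $\fn_J$ for the sum of the root spaces of the positive roots that do not vanish on $\fa_J$. The Lie algebra of $G$ carries the usual $K$-invariant inner product.

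For $g\in G$, define $P(g),h(g)\in\fa$ and $s(g)\in S$ by
\[
g\in Ke^{P(g)}N,\qquad g\in\bar Ne^{h(g)}K,\qquad g\in s(g)K .
\]
Let $k(\bar n)$ be the $K$-component of $\bar n\in\bar N$ in the decomposition $KAN$. Then
\begin{equation}\label{eq:k}
k(\bar n)=\bar n\,e^{-P(\bar n)}u(\bar n),\qquad u(\bar n)\in N .
\end{equation}
Polar coordinates, combined with the parametrisation of the boundary by $\bar N$, give
\begin{equation}\label{eq:polar}
\int_Xf=c\int_{\bar N}\int_{\fa^+}f(k(\bar n)e^Ho)\,e^{2\rho(H)}\delta(H)\dd H\;e^{-2\rho(P(\bar n))}\dd\bar n,
\end{equation}
where $\delta=\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha})^{d_\alpha}$. In the coordinates $\bar ne^Ho$, the volume of $X$ is $e^{2\rho(H)}\dd\bar n\dd H$. We shall use Harish-Chandra's estimates $\rho(P(\bar n))\geq0$ and
\begin{equation}\label{eq:HC}
|P(\bar n)|\leq\dist(o,\bar no)\lesssim1+\rho(P(\bar n)),\qquad\int_{\bar N}e^{-(1+\varepsilon)\rho(P(\bar n))}\dd\bar n<\infty\quad\forall\varepsilon>0 .
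\end{equation}

\begin{lm}\label{lm:height}
For all $\bar n\in\bar N$, $H\in\fa^+$ and dominant $\Lambda\in\fa^*$,
\[
0\leq\Lambda\big(H-h(k(\bar n)e^H)\big)\leq\Lambda(P(\bar n)).
\]
\end{lm}
\begin{proof}
The highest weights of the finite-dimensional spherical representations generate the dominant cone, so we may assume that $\Lambda$ is one of them. Choose an inner product for which $K$ acts unitarily and $A$ acts symmetrically. Let $v$ be a unit highest weight vector and $v^*=\langle\cdot,v\rangle$. As $v^*$ is $\bar N$-invariant, $\|v^*\circ g\|=e^{\Lambda(h(g))}$ for all $g\in G$. For $g=k(\bar n)e^H$, this norm is at most $\|e^H\|=e^{\Lambda(H)}$. By \eqref{eq:k}, it is at least $|v^*(gv)|=e^{\Lambda(H-P(\bar n))}$.
\end{proof}

We identify functions on $X$ with functions on $S$, and set $R(s)f=f(\cdot\,s)$ for $s\in S$. The map $f\mapsto e^{(\rho-\eta)(H)}f(\bar ne^H)$ is an isometry of $L^p_\eta$ onto $L^p(\bar N\times\fa)$. It turns $e^{(\rho-\eta)(x)}R(e^x)$ into translation by $x$ in the second variable. Moreover, $\bar N$ acts isometrically. Thus, by Fubini's theorem, we have on $L^p_\eta$
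\begin{equation}\label{eq:transf}
\|R(s)\|=e^{-(\rho-\eta)(h(s))},\qquad\left\|\int_{\fa_J}\phi(x)\,e^{(\rho-\eta)(x)}R(e^x)\dd x\right\|=\|\phi\|_{\Cv_p(\fa_J)}
\end{equation}
for all $\phi\in L^1(\fa_J)$.

Let $\Heat_t=T_{\exp(-tQ)}$. Its kernel is positive, so \eqref{eq:transf} and \eqref{eq:abel} below give
\begin{equation}\label{eq:heat0}
\|\Heat_t\|_{L^p_\eta\to L^p_\eta}\leq e^{-tQ(i\eta)}=e^{-t}.
\end{equation}
The operator $\Lap$ is left-invariant and strongly elliptic on $S$. By the small-time estimates for such operators in continuous representations \cite{Ro},
\begin{equation}\label{eq:heat}
\|Y_1\cdots Y_j\Heat_t\|_{L^p_\eta\to L^p_\eta}\lesssim_j t^{-j/2},\qquad t\in(0,1],
\end{equation}
for all left-invariant vector fields $Y_1,\dots,Y_j$ of unit length on $S$.

\subsection{Spherical analysis}

The kernel $\kappa$ of $T_m$ is bi-$K$-invariant, and we write $\kappa(H)$ for $\kappa(e^H)$. Let $\varphi_\lambda$ be the spherical functions. Recall that $\varphi_0(H)\lesssim(1+|H|)^Ce^{-\rho(H)}$ on $\fa^+$. If $\kappa\varphi_0\in L^1(G)$, then
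\begin{equation}\label{eq:abel}
T_mf(go)=\int_Gf(gg'o)\,\kappa(g')\dd g',\qquad\check m(H)=\Abel\kappa(H):=e^{\rho(H)}\int_{\bar N}\kappa(\bar ne^H)\dd\bar n .
\end{equation}
By the Paley--Wiener theorem, $\kappa\in C_c^\infty(G)$ if and only if $\check m\in C_c^\infty(\fa)$.

For rapidly decreasing $m$ and for $H$ in the interior of $\fa^+$, the inversion formula and Harish-Chandra's expansion give
\begin{equation}\label{eq:inv}
\kappa(H)=c\sum_{\mu}e^{-(\rho+\mu)(H)}\int_{\fa^*}m(\lambda)\,\gamma_\mu(\lambda)\,e^{i\lambda(H)}\dd\lambda,\qquad\gamma_\mu(\lambda)=\frac{\Gamma_\mu(\lambda)}{\hc(-\lambda)}.
\end{equation}
Here $\mu=\sum_j\mu_j\alpha_j$ with $\mu_j\in2\NN$. The functions $\gamma_\mu$ are holomorphic near the set where $\Im\lambda$ is dominant. On that set, Gangolli's estimate \cite{Ga} and the Gindikin--Karpelevich formula yield
\begin{equation}\label{eq:gangolli}
|\gamma_\mu(\lambda)|\lesssim(1+|\mu|)^D(1+|\lambda|)^D .
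\end{equation}

\begin{lm}\label{lm:holo}
There is $r_0>0$ with the following property. If $m$ has Gaussian decay, then $H\mapsto\kappa(H)$ extends to a $W$-invariant holomorphic function on $\{H+iY: H,Y\in\fa,\ |Y|<r_0\}$. Moreover, \eqref{eq:inv} remains valid at $H+iY$ when $H$ is in the interior of $\fa^+$.
\end{lm}
\begin{proof}
By \cite[Chapter IV, Lemma 4.4]{Hel}, for $H,Z\in\fa$,
\[
\varphi_\lambda(H+Z)=\int_Ke^{(i\lambda-\rho)(P(e^Hk))}\,e^{-(i\lambda+\rho)(P(e^{-Z}k))}\dd k .
\]
The map $P$ is real-analytic and $K$ is compact. So the right-hand side extends holomorphically to a ball $|Z|<r_0$ in $\fa_\CC$, with $r_0$ independent of $H$, and it is $O_H(e^{C|\lambda|})$ there for $\lambda\in\fa^*$. Hence $\kappa=c\int m(\lambda)\varphi_\lambda|\hc(\lambda)|^{-2}\dd\lambda$ extends as claimed. The other assertions follow from \eqref{eq:gangolli} and analytic continuation.
\end{proof}

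\subsection{Euclidean convolution norms}

\begin{lm}\label{lm:convex}
If $m$ is $W$-invariant and $\eta'\in\conv(W\eta)$, then $\|m\|_{p,\eta'}\leq\|m\|_{p,\eta}$.
\end{lm}
\begin{proof}
The norm of $\Cv_p$ is invariant under $W$ and under modulations. So, for $f,g\in C_c^\infty(\fa)$, the entire function $\zeta\mapsto\langle e^\zeta\check m,f*g\rangle$ is bounded by $\|m\|_{p,\eta}\|f\|_p\|g\|_{p'}$ on $W\eta+i\fa^*$. It grows at most polynomially in the imaginary directions, and the three lines theorem concludes the proof.
\end{proof}

For continuous functions $k$ on $\fa$ and $\phi$ on $\fa^+$, we define the \emph{slice norm} and the \emph{corner norm} by
\[
\|k\|_\slc=\sup_{J}\sup_{H_0\in\fa}\|k(H_0+\cdot)\|_{\Cv_p(\fa_J)},\qquad
\|\phi\|_\crn=\sup_{J}\sup_{H_0}\|\phi(H_0+\cdot)\ind_{\fa_J^+}\|_{\Cv_p(\fa_J)} .
\]
In the corner norm, $H_0$ ranges over the points of $\fa^+$ such that $\alpha_j(H_0)=1$ for all $j\in J$. When $J=\emptyset$, the norm of $\Cv_p(\fa_J)$ is the absolute value.

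For $E\subseteq J$ and $g\in L^1(\fa_E)$, Minkowski's and Young's inequalities give
\begin{equation}\label{eq:mink}
\|g(x_E)k(x)\|_{\Cv_p(\fa_J)}\leq\|g\|_{1}\sup_{y\in\fa_E:\ g(y)\neq0}\|k(y+\cdot)\|_{\Cv_p(\fa_{J\setminus E})}.
\end{equation}

\begin{lm}\label{lm:corner}
The following hold.
\begin{enumerate}
\item\label{en:slice} If $k$ is a Schwartz function, then $\|k\|_\slc\lesssim\max_{|\beta|\leq2\ell}\|\partial^\beta k\|_{\Cv_p}$.
\item\label{en:box} Let $E\subseteq J$, $g\in L^1(\fa_E^+)$ and $L\geq1$. If $H_0\in\fa^+$ and $\alpha_j(H_0)=L$ for all $j\in J$, then
\[
\|g(x_E)\,\phi(H_0+x)\ind_{\fa_J^+}(x)\|_{\Cv_p(\fa_J)}\leq L^{\#J}\|g\|_1\|\phi\|_\crn .
\]
\item\label{en:exp} If $\mu\in\sum_j\NN\alpha_j$, then $\|e^{-\mu}\phi\|_\crn\leq\|\phi\|_\crn$. In particular, $\|\delta\phi\|_\crn\lesssim\|\phi\|_\crn$.
\end{enumerate}
\end{lm}
\begin{proof}
\ref{en:slice}. Let $I$ be the complement of $J$. By translation invariance we may assume that $H_0\in\fa_I$. Set $g(x_I)=\prod_{j\in I}e^{-x_j}\ind_{\{x_j>0\}}$ and $k'=\prod_{j\in I}(1+\partial_j)^2k$. Then $k=k'*g*g$, where the convolutions are in the variable $x_I$. Hence, for $f_1,f_2\in C_c(\fa_J)$,
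\[
k(H_0+\cdot)*f_1*f_2\,(0)=k'*(g\otimes f_1)*(g\otimes f_2)\,(H_0).
\]
Since $\|g\|_p,\|g\|_{p'}\leq1$, this is at most $\|k'\|_{\Cv_p}\|f_1\|_p\|f_2\|_{p'}$ in modulus.

\ref{en:box}. In each of the coordinates $\alpha_j(H_0+x)$ with $j\in J\setminus E$, write $\ind_{[L,\infty)}=\ind_{[1,\infty)}-\ind_{[1,L)}$. Expand the product and apply \eqref{eq:mink} to each term.

\ref{en:exp}. Apply \ref{en:box} with $L=1$, $E=\{j\in J:\mu_j>0\}$ and $g=e^{-\mu}$.
\end{proof}

\section{Transference along Weyl chambers}\label{s:flats}

From now on, $\eta$ is strictly dominant and operator norms are those of $L^p_\eta$. The next lemma describes a chamber issuing from $o$ in the region where some of its coordinates are large. No condition is imposed on the other coordinates.

\begin{lm}\label{lm:straight}
There is $C_0\geq1$ with the following property. Let $\bar n\in\bar N$ and $L=C_0(1+\rho(P(\bar n)))$. Let $H_0\in\fa^+$ satisfy $\alpha_j(H_0)=L$ for all $j\in J$. Then there are $s_0\in S$ and $Z\in\fn_J$, with $|Z|\leq1$, such that
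\begin{equation}\label{eq:straight}
s\big(k(\bar n)e^{H_0+x}\big)=s_0\,e^x\,s\big(\exp(\Ad(e^{-x})Z)\big)\qquad\forall x\in\fa_J .
\end{equation}
Moreover, if $\varepsilon\in(0,1)$ and $\eta-\varepsilon\rho$ is dominant, then
\begin{equation}\label{eq:s0}
e^{(\rho-\eta)(H_0)}\|R(s_0)\|\lesssim e^{(1-\varepsilon)\rho(P(\bar n))}.
\end{equation}
\end{lm}
\begin{proof}
Let $G_J$ be the centraliser of $\fa_J$ in $G$. Write $u(\bar n)=u_0\exp Z_0$, where $u_0\in N\cap G_J$ and $Z_0\in\fn_J$. Then $Z_0$ is a polynomial function of $\Ad(u(\bar n))$. Also $u(\bar n)=e^{P(\bar n)}\bar n^{-1}k(\bar n)$ by \eqref{eq:k}. So \eqref{eq:HC} shows that $|Z_0|\leq e^L$ for every $J$, provided $C_0$ is large enough.

Every root occurring in $\fn_J$ is at least $L$ at $H_0$. Hence $Z_1=\Ad(e^{-H_0})Z_0$ satisfies $|Z_1|\leq1$. By the Iwasawa decomposition of $G_J$, we have $u_0e^{H_0}=s_1k_1$ with $s_1\in S$ and $k_1\in K\cap G_J$. The element $k_1$ commutes with $e^x$ and normalises $\fn_J$. Therefore
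\[
k(\bar n)e^{H_0+x}K=\bar ne^{-P(\bar n)}s_1k_1\exp(Z_1)e^xK=\bar ne^{-P(\bar n)}s_1\exp(\Ad(k_1)Z_1)e^xK .
\]
This is \eqref{eq:straight}, with $s_0=\bar ne^{-P(\bar n)}s_1$ and $Z=\Ad(k_1)Z_1$.

Let $Y=H_0-h(k(\bar n)e^{H_0})$. Taking $x=0$ in \eqref{eq:straight} gives $H_0-h(s_0)=Y+O(1)$. By Lemma \ref{lm:height}, applied to $\eta-\varepsilon\rho$ and to $\rho$,
\[
(\rho-\eta)(Y)\leq(1-\varepsilon)\rho(Y)\leq(1-\varepsilon)\rho(P(\bar n)).
\]
So \eqref{eq:s0} follows from \eqref{eq:transf}.
\end{proof}

\begin{prop}\label{prop:flats}
Let $T$ be a spherical multiplier whose kernel $\kappa$ is continuous and decays faster than any exponential. Then
\[
\|T\Heat_t\|\lesssim t^{-\ell/2}\,\|e^{\rho+\eta}\kappa\|_\crn,\qquad t\in(0,1].
\]
\end{prop}
\begin{proof}
Let $\phi=\delta e^{\rho+\eta}\kappa$. By Lemma \ref{lm:corner}\ref{en:exp}, $\|\phi\|_\crn\lesssim\|e^{\rho+\eta}\kappa\|_\crn$. By \eqref{eq:polar} and \eqref{eq:abel},
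\[
T=c\int_{\bar N}T_{\bar n}\,e^{-2\rho(P(\bar n))}\dd\bar n,\qquad T_{\bar n}=\int_{\fa^+}\phi(H)\,e^{(\rho-\eta)(H)}R\big(s(k(\bar n)e^H)\big)\dd H .
\]
Let $\varepsilon$ and $L=L(\bar n)$ be as in Lemma \ref{lm:straight}. In view of \eqref{eq:HC}, it suffices to show that
\begin{equation}\label{eq:Tn}
\|T_{\bar n}\Heat_t\|\lesssim t^{-\ell/2}L^\ell e^{(1-\varepsilon)\rho(P(\bar n))}\|\phi\|_\crn .
\end{equation}

Fix $\bar n$, and split $\fa^+$ into $2^\ell$ regions according to the set $J=\{j:\alpha_j(H)\geq L\}$. In such a region, write $H=H_0+x$ with $x\in\fa_J^+$, where $\alpha_j(H_0)=L$ for $j\in J$ and $\alpha_j(H_0)\in[0,L)$ for $j\notin J$. We fix $H_0$ and integrate in $x$ first.

Let $s_0$ and $Z$ be given by Lemma \ref{lm:straight}. We have $\Ad(e^{-x})Z=Z(y)$, where $y=(e^{-x_j})_{j\in J}\in[0,1]^J$ and $Z(y)$ is a polynomial of bounded degree with bounded coefficients. Set
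\[
B(y)=R\big(s(\exp Z(y))\big)\Heat_t .
\]
By \eqref{eq:straight}, the contribution of $H_0$ to $T_{\bar n}\Heat_t$ is the composition of $e^{(\rho-\eta)(H_0)}R(s_0)$ with
\begin{equation}\label{eq:inner}
\int_{\fa_J^+}\phi(H_0+x)\,e^{(\rho-\eta)(x)}R(e^x)\,B(y)\dd x .
\end{equation}

For $E\subseteq J$, let $\partial_E=\prod_{j\in E}\partial_{y_j}$. By the chain rule and \eqref{eq:heat}, $\|\partial_EB\|\lesssim t^{-\ell/2}$ on $[0,1]^J$, uniformly in $\bar n$ and $H_0$. By the fundamental theorem of calculus in each variable,
\[
B(y)=\sum_{E\subseteq J}\int_{[0,1]^E}\prod_{j\in E}\ind_{\{x_j\leq\log(1/v_j)\}}\;\partial_EB(v,0)\dd v .
\]
The operators $\partial_EB(v,0)$ do not depend on $x$. Hence we may insert this formula in \eqref{eq:inner} and apply \eqref{eq:transf} and Lemma \ref{lm:corner}\ref{en:box}. The norm of \eqref{eq:inner} is then at most a constant times
\[
t^{-\ell/2}L^{\#J}\|\phi\|_\crn\sum_{E\subseteq J}\int_{[0,1]^E}\prod_{j\in E}\log(1/v_j)\dd v\lesssim t^{-\ell/2}L^{\#J}\|\phi\|_\crn .
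\]
The point $H_0$ ranges over a set of measure $O(L^{\ell-\#J})$. Together with \eqref{eq:s0}, this proves \eqref{eq:Tn}.
\end{proof}

\section{Kernel estimates up to the walls}\label{s:kernel}

Throughout this section, $m$ is $W$-invariant, $\check m\in C_c^\infty(\fa)$ and $\|m\|_{p,\eta}\leq1$. For $t\in(0,1]$, let $\kappa_t$ be the kernel of $T_m\Heat_t$. It decays faster than any exponential, and Lemma \ref{lm:holo} applies to it. We may assume that $r_0\leq1$.

We first estimate $\kappa_t$ on orthants that stay off the walls.

\begin{lm}\label{lm:off}
Let $H_1$ be in the interior of $\fa^+$, with $\alpha_j(H_1)\leq2$ for all $j\in J$. Let $Y\in\fa$ and $|Y|<r_0\sqrt t$. Then
\[
\big\|e^{(\rho+\eta)(H_1+x)}\kappa_t(H_1+iY+x)\ind_{\fa_J^+}(x)\big\|_{\Cv_p(\fa_J)}\lesssim t^{-C}\prod_{\alpha\in\Sigma^+}\min\{1,|\alpha(H_1)|\}^{-D-1}.
\]
\end{lm}
\begin{proof}
For $E\subseteq\{1,\dots,\ell\}$, let $\eta_E=\eta-\epsilon\sum_{j\in E}\alpha_j$. The reflection in $\alpha_j$ subtracts from $\eta$ a positive multiple of $\alpha_j$. So we can fix $\epsilon>0$ such that every $\eta_E$ is strictly dominant and lies in $\conv(W\eta)$.

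By \eqref{eq:inv} and Lemma \ref{lm:holo}, for $H$ in the interior of $\fa^+$,
\begin{equation}\label{eq:series}
e^{(\rho+\eta)(H)}\kappa_t(H+iY)=c\sum_\mu e^{-i(\rho+\mu)(Y)}e^{-\mu(H)}k_\mu(H),
\end{equation}
where, for all $H\in\fa$,
\[
k_\mu(H)=e^{\eta(H)}\int_{\fa^*}m(\lambda)\,b_\mu(\lambda)\,e^{i\lambda(H)}\dd\lambda,\qquad b_\mu(\lambda)=\gamma_\mu(\lambda)\,e^{-tQ(\lambda)-\lambda(Y)} .
\]
Shifting the contour to $\fa^*+i\eta_E$, we see that $e^{\eta_E-\eta}k_\mu$ is a multiple of the inverse Fourier transform of $(mb_\mu)(\cdot+i\eta_E)$. By \eqref{eq:gangolli} and Cauchy's estimates,
\[
|\partial^\beta b_\mu(\xi+i\eta_E)|\lesssim_\beta(1+|\mu|)^D(1+|\xi|)^De^{-t|\xi|^2/2},\qquad\xi\in\fa^* .
\]
Thus, for $|\beta|\leq2\ell$, the function $\xi^\beta b_\mu(\xi+i\eta_E)$ is the Fourier transform of a function with $L^1$-norm $O((1+|\mu|)^Dt^{-C})$. By Lemma \ref{lm:convex} and Lemma \ref{lm:corner}\ref{en:slice},
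\begin{equation}\label{eq:slices}
\|e^{\eta_E-\eta}k_\mu\|_\slc\lesssim(1+|\mu|)^Dt^{-C}\qquad\text{for all }E .
\end{equation}

We claim that
\begin{equation}\label{eq:trunc}
\big\|e^{-\mu(x)}k_\mu(H_1+x)\ind_{\fa_J^+}(x)\big\|_{\Cv_p(\fa_J)}\lesssim(1+|\mu|)^Dt^{-C}.
\end{equation}
The function $e^{-\mu}\ind_{\fa_J^+}$ is the product over $j\in J$ of the factors $e^{-\mu_jx_j}\ind_{\{x_j\geq0\}}$. If $\mu_j>0$, this factor has $L^1$-norm at most $1$. If $\mu_j=0$, we write it as
\[
\ind_{\{x_j\geq0\}}=1-\big(e^{\epsilon x_j}\ind_{\{x_j<0\}}\big)\,e^{-\epsilon x_j},
\]
where the function in parentheses is integrable. After expanding the product, the function in \eqref{eq:trunc} becomes a sum of at most $2^\ell$ terms of the form
\[
g(x_{E'})\;e^{(\eta-\eta_E)(H_1)}\,(e^{\eta_E-\eta}k_\mu)(H_1+x),\qquad E\subseteq E'\subseteq J,\quad\|g\|_{L^1(\fa_{E'})}\lesssim1 .
\]
Here $(\eta-\eta_E)(H_1)\leq2\epsilon\ell$. So \eqref{eq:trunc} follows from \eqref{eq:mink} and \eqref{eq:slices}.

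It remains to insert \eqref{eq:trunc} in \eqref{eq:series}, and to observe that
\[
\sum_\mu(1+|\mu|)^De^{-\mu(H_1)}\lesssim\prod_{j=1}^\ell\min\{1,\alpha_j(H_1)\}^{-D-1}.\qedhere
\]
\end{proof}

The logarithm of the bound in Lemma \ref{lm:off} is integrable across the walls. This is enough to remove its singularity.

\begin{prop}\label{prop:kernel}
There holds $\|e^{\rho+\eta}\kappa_t\|_\crn\lesssim t^{-C}$ for all $t\in(0,1]$.
\end{prop}
\begin{proof}
Fix $J$, and fix $H_0\in\fa^+$ with $\alpha_j(H_0)=1$ for $j\in J$. Let $f_1,f_2\in C_c(\fa_J)$ satisfy $\|f_1\|_p=\|f_2\|_{p'}=1$. Let $r=r_1\sqrt t$, where $r_1<r_0$ is a small constant depending only on $G$. By Lemma \ref{lm:holo}, the function
\[
\Psi(Z)=\int_{\fa_J^+}e^{(\rho+\eta)(H_0+x)}\,\kappa_t(H_0+Z+x)\,(f_1*f_2)(x)\dd x
\]
is holomorphic near the ball $\{Z\in\fa_\CC:|Z|\leq r\}$. We must show that $|\Psi(0)|\lesssim t^{-C}$.

Let $Z=U+iY$ be a point of this ball such that $H_0+U$ is regular. The reflections in the roots $\alpha_i$, $i\notin J$, generate a group that fixes $\fa_J$ pointwise. Choose $w$ in this group so that $H_1=w(H_0+U)$ satisfies $\alpha_i(H_1)>0$ for all $i\notin J$.

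If $j\in J$, then $w^{-1}\alpha_j$ is a positive root in which $\alpha_j$ has coefficient $1$. So $(w^{-1}\alpha_j)(H_0)\geq1$, and $\alpha_j(H_1)>0$ if $r_1$ is small. Thus $H_1$ is in the interior of $\fa^+$. As $H_0$ and $H_1$ are both dominant,
\[
|H_1-H_0|\leq|w^{-1}H_1-H_0|=|U| .
\]
In particular, $\alpha_j(H_1)\leq2$ for $j\in J$, and $(\rho+\eta)(H_1-H_0)=O(1)$.

By $W$-invariance, $\kappa_t(H_0+Z+x)=\kappa_t(H_1+iwY+x)$ for all $x\in\fa_J$. The bound in Lemma \ref{lm:off} is a $W$-invariant function of $H_1$. Hence, for almost all $Z$ in the ball,
\[
|\Psi(Z)|\lesssim t^{-C}\prod_{\alpha\in\Sigma^+}\min\{1,|\alpha(H_0+U)|\}^{-D-1}.
\]
Now $\log|\Psi|$ is subharmonic, so $\log|\Psi(0)|$ is at most its mean over the ball. For each root $\alpha$, the mean of $\log^+(1/|\alpha(H_0+U)|)$ is at most $\log(1/r)+O(1)$, uniformly in $H_0$. Therefore
\[
|\Psi(0)|\lesssim t^{-C}r^{-(D+1)\#\Sigma^+},
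\]
which has the required form.
\end{proof}

\section{Proof of the multiplier theorem}\label{s:proof}

\subsection{The upper bound}\label{ss:upper}

Assume first that $\check m\in C_c^\infty(\fa)$. We apply Proposition \ref{prop:flats} to $T=T_m\Heat_t$, and then Proposition \ref{prop:kernel}. This gives $\|T_m\Heat_{2t}\|\lesssim t^{-C}\|m\|_{p,\eta}$ for $t\leq1$. In view of \eqref{eq:heat0},
\[
\|T_m\Heat_t\|\lesssim\max\{1,t^{-C}\}\,e^{-t}\,\|m\|_{p,\eta}\qquad\forall t>0 .
\]
Fix an integer $\sigma>C$. Since $Q^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{-tQ}\dd t$, we obtain
\begin{equation}\label{eq:apriori}
\|T_{Q^{-\sigma}m}\|\lesssim\|m\|_{p,\eta}.
\end{equation}

Now let $m$ be any $W$-invariant function of polynomial growth with $\|m\|_{p,\eta}<\infty$. Since $0\in\conv(W\eta)$, Lemma \ref{lm:convex} shows that $m$ is bounded. Choose radial functions $\chi,\psi\in C_c^\infty(\fa)$ with $\chi(0)=1$, $\hat\chi\geq0$, $\psi\geq0$ and $\int\psi=1$. Set $\psi_j=j^\ell\psi(j\,\cdot)$, and define $m_j$ by
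\[
\check m_j=(\chi(\cdot/j)\,\check m)*\psi_j\in C_c^\infty(\fa).
\]
Multiplication by $\chi(\cdot/j)$ is an average of modulations. Hence $\|m_j\|_{p,\eta}\leq\|e^\eta\psi_j\|_1\|m\|_{p,\eta}$, and $\|e^\eta\psi_j\|_1\to1$.

Moreover, $m_j\to m$ boundedly and almost everywhere. So $T_{Q^{-\sigma}m_j}f\to T_{Q^{-\sigma}m}f$ in $L^2(X)$ for all $f\in C_c(X)$. By Fatou's lemma, \eqref{eq:apriori} holds for $m$. Replacing $m$ with $Q^\sigma m$ gives the upper bound in \eqref{eq:main}.

\begin{rem}
The proof of \eqref{eq:apriori} for $\check m\in C_c^\infty$ uses only Fubini's theorem, Minkowski's inequality and complex analysis of scalar matrix coefficients. It therefore applies also to multipliers whose values are bounded operators on an arbitrary Banach space $\mathcal{B}$, with operator norms taken on $\mathcal{B}$-valued Lebesgue spaces on both sides.
\end{rem}

\subsection{The lower bound}\label{ss:lower}

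This is well known on $L^p(X)$. We give the argument for general $\eta$.

Assume that $T_m$ is bounded on $L^p_\eta$. Compose it with convolution by a smooth bi-$K$-invariant probability density on $G$, supported in a small neighbourhood of $K$. As the neighbourhood shrinks, the norm of this convolution and its multiplier tend to $1$. So it suffices to treat the composition. Its kernel $\kappa$ is smooth, and $f\mapsto T_mf(o)$ is bounded on $L^p_\eta$. Thus
\[
\int_\fa\int_{\bar N}\big|e^{(\rho+\eta)(H)}\kappa(\bar ne^H)\big|^r\dd\bar n\dd H<\infty
\]
with $r=p'$ when $p>1$. When $p=1$, the same holds with $r=1$, as one sees by testing $T_m$ on an approximate identity of $S$.

We rewrite this integral by means of \eqref{eq:polar}, and restrict $\bar n$ to a compact set. There, $h(k(\bar n)e^H)=H+O(1)$ by Lemma \ref{lm:height}. We find that $e^{\rho+\eta}\kappa\in L^r(\fa^+,\delta(H)\dd H)$. As $\eta(H)\gtrsim|H|$ on $\fa^+$, H\"older's inequality gives
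\begin{equation}\label{eq:abs}
\int_\fa\int_{\bar N}e^{\rho(H)}|\kappa(\bar ne^H)|\dd\bar n\dd H=\int_G|\kappa|\,\varphi_0<\infty .
\end{equation}

Under the isometry $L^p_\eta\cong L^p(\bar N\times\fa)$, the operator $T_m$ becomes
\[
\tilde Tf(\bar n,H)=\int_\fa\int_{\bar N}f(\bar ne^H\bar n'e^{-H},H+H')\,e^{(\rho+\eta)(H')}\kappa(\bar n'e^{H'})\dd\bar n'\dd H' .
\]
Let $f_1,f_2\in C_c(\fa)$, and let $(B_j)$ be a F{\o}lner sequence in $\bar N$. By \eqref{eq:abs} and dominated convergence,
\[
\frac{\langle\tilde T(\ind_{B_j}\otimes f_1),\ind_{B_j}\otimes f_2\rangle}{|B_j|}\to\int_\fa\int_\fa f_1(H+H')\,\overline{f_2(H)}\,e^{\eta(H')}\Abel\kappa(H')\dd H'\dd H .
\]
The left-hand side is at most $\|T_m\|\|f_1\|_p\|f_2\|_{p'}$ in modulus. By \eqref{eq:abel}, $\|m\|_{p,\eta}\leq\|T_m\|$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Multipliers of $L^p(X)$}\label{ss:cor}

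\begin{proof}[Proof of Corollary \ref{cor:main}]
\ref{en:two}. For $p>2$ we have $L^p(X)=L^p_\eta$, and Theorem \ref{thm:main} applies. For $p<2$ we apply it to $T_m^*=T_{\bar m}$ on $L^{p'}(X)$. Since $-\rho\in W\rho$, we have $\|\bar m\|_{p',\eta}=\|m\|_{p,-\eta}=\|m\|_{p,\eta}$, and likewise for $Q^\sigma m$.

\ref{en:smooth}. Apply \ref{en:two} to the functions $Q^jm$. Under either of the two conditions these are bounded on $\fa^*$, by interpolation.

\ref{en:symbol}. Necessity is contained in \ref{en:two}. Conversely, assume that $m_\eta$ is a multiplier. Let $\chi\in C_c^\infty(\fa)$ be radial and equal to $1$ near $0$. Split $m=m'+m''$, where $\check m'=\chi\check m$.

For $\eta'\in\conv(W\eta)$, the function $m'(\cdot+i\eta')$ is the convolution of $m_\eta$ with the Fourier transform of $\chi e^{\eta'-\eta}$. So $|\partial^\beta m'(\lambda)|\lesssim_\beta(1+|\lambda|)^{-|\beta|}$ on the closed tube, for all $\beta$. By Anker's theorem \cite{An}, these estimates imply that $T_{m'}$ is bounded on $L^p(X)$.

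Next, using a smooth frequency cutoff, write $e^\eta\check m=k_0+k_\infty$, where $\hat k_0$ is a compactly supported multiplier and $\hat k_\infty$ is a symbol of order $0$. Then
\[
e^\eta\check m''=k_0-\chi k_0+(1-\chi)k_\infty .
\]
All the derivatives of $k_0$ are in $\Cv_p$, and the other two terms are Schwartz functions. Hence $\|Q^\sigma m''\|_{p,\eta}<\infty$, and $T_{m''}$ is bounded by \ref{en:two}.
\end{proof}

\section{Functions of the Laplacian}\label{s:lap}

In this section $p\in(1,\infty)$, $b=|\eta|$, $F$ is even, and $m(\lambda)=F(\sqrt{\langle\lambda,\lambda\rangle})$. By Theorem \ref{thm:main}, it remains to compare two Euclidean norms. We may assume that $\ell\geq2$.

We shall use the following theorem of \v{S}trkalj and Weis \cite{SW}. Let $M$ be a smooth function on $\RR^{\ell-1}\setminus\{0\}$ whose values are operators on $L^p(\RR)$. Suppose that the family $\{|\xi'|^{|\beta|}\partial^\beta M(\xi'):\xi'\neq0,\ |\beta|\leq\ell-1\}$ is R-bounded. Then $M$ is a Fourier multiplier of $L^p(\RR^{\ell-1};L^p(\RR))$, with norm at most a constant times the R-bound.

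\begin{lm}\label{lm:radial}
There is an integer $\tau$, depending only on $\ell$, such that $\|Q^{-\tau}m\|_{p,\eta}\lesssim\|F\|_{p,b}$.
\end{lm}
\begin{proof}
Assume that $\|F\|_{p,b}=1$, so $F$ is holomorphic and bounded by $1$ in $\{|\Im z|<b\}$. Write $F(\mathrm{D}+z)$ for the operator on $L^p(\RR)$ with multiplier $F(\cdot+z)$.

For $y\in\RR$, the operators $F(\mathrm{D}+y\pm ib)$ are conjugates of $F(\mathrm{D}\pm ib)$ by multiplications by unimodular functions. By the Marcinkiewicz--Zygmund inequality, they form an R-bounded family. Taking Poisson integrals in the strip, we deduce that
\begin{equation}\label{eq:R}
\{F(\mathrm{D}+z):|\Im z|<b\}\text{ is R-bounded, with R-bound }O(1).
\end{equation}

Choose orthonormal coordinates $\xi=(\xi_1,\xi')$ in which $\eta=(b,0)$. Set $\zeta=\xi_1+ib$ and $s=|\xi'|^2$, so that $m_\eta(\xi)=F(\sqrt{\zeta^2+s})$ for $s>0$. We take the square root with positive imaginary part $v$. Differentiating in $s$ gives $\partial_sv=-v/(2|\zeta^2+s|)$, whence
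\[
b-v\gtrsim s/(1+|\xi|^2).
\]
Thus $\zeta^2+s$ is at distance at least $b(b-v)$ from the boundary of the parabolic region in which $F(\sqrt{\cdot}\,)$ is holomorphic. By Cauchy's estimates,
\begin{equation}\label{eq:far}
|\partial^\beta m_\eta(\xi)|\lesssim_\beta\big((1+|\xi|)^3/\min\{1,s\}\big)^{|\beta|}.
\end{equation}

Let $c_1>0$ be small. Choose a smooth partition of unity $(\chi_j)$ on $\RR$ with bounded overlap, adapted to intervals with centres $y_j$ and radii $\delta_j=c_1(1+|y_j|)^{-2}$. Let $\vartheta\in C_c^\infty(-1,1)$ be equal to $1$ near $0$, and set
\[
m^{(j)}(\xi)=\chi_j(\xi_1)\,\vartheta(s/\delta_j)^2\,m_\eta(\xi).
\]
By \eqref{eq:far}, each derivative of $m_\eta-\sum_jm^{(j)}$ is polynomially bounded. Since $|Q(\xi+i\eta)|\geq1+|\xi|^2$, the product of this remainder with $Q(\cdot+i\eta)^{-\tau}$ is the Fourier transform of an integrable function, provided $\tau$ is large.

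We turn to $m^{(j)}$. Write $\sqrt{\zeta^2+s}=\zeta+sg$, where $g=(\zeta+\sqrt{\zeta^2+s})^{-1}$. Set
\[
g_j=\frac1{2(y_j+ib)},\qquad r_j=-\frac{\Im g_j}4\simeq(1+|y_j|)^{-2}.
\]
On the support of $\chi_j(\xi_1)\vartheta(s/\delta_j)$ we have $|g-g_j|\lesssim\delta_j$. So $|g-g_j|\leq r_j$ there, if $c_1$ is small. By Cauchy's formula,
\[
\frac{m^{(j)}(\xi)}{Q(\xi+i\eta)^\tau}=\frac1{2\pi i}\int_{|z-g_j|=2r_j}\Big[\vartheta(s/\delta_j)F(\zeta+sz)\Big]\left[\frac{\chi_j(\xi_1)\vartheta(s/\delta_j)}{(z-g)\,Q(\xi+i\eta)^\tau}\right]\mathrm{d}z .
\]
Fix $z$ on the circle. The second bracket is a smooth compactly supported function of $\xi$, with multiplier norm $O((1+|y_j|)^{C-2\tau})$.

For the first bracket, note that $\Im z\leq-2r_j$ and $|z|\lesssim1$. So, for $0<s\leq\delta_j$, the point $ib+s'z$ stays in the strip for all complex $s'$ in a disc centred at $s$ of radius comparable to $r_js$. By \eqref{eq:R} and Cauchy's formula, the family
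\[
\{s^k\partial_s^kF(\mathrm{D}+ib+sz):0<s\leq\delta_j\}
\]
has R-bound $O_k(r_j^{-k})$ for each $k\in\NN$. The theorem of \v{S}trkalj and Weis shows that the first bracket is a multiplier of $L^p(\RR^\ell)$, with norm $O((1+|y_j|)^C)$.

A unit interval containing $y_j$ contains $O((1+|y_j|)^2)$ of the centres. Hence these bounds can be summed over $j$ when $\tau$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lap}]
For the upper bound, take $\sigma'=\sigma+\tau$. Then combine Theorem \ref{thm:main} with Lemma \ref{lm:radial}, applied to $(z^2+b^2+1)^{\sigma'}F(z)$.

For the lower bound, let $\theta\in[0,1)$. By Theorem \ref{thm:main} and Lemma \ref{lm:convex}, $m(\cdot+i\theta\eta)$ is a continuous multiplier of norm at most $\|T_m\|$. Its restriction to the line $\RR\eta$ is $F(\cdot+i\theta b)$. By de Leeuw's restriction theorem, $\|F\|_{p,\theta b}\leq\|T_m\|$. Now let $\theta\to1$.

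The assertion on $L^p(X)$ follows in the same way from Corollary \ref{cor:main}\ref{en:two}.
\end{proof}

\section{Groups over nonarchimedean local fields}\label{s:padic}

Let $G$ and $K$ be as in Theorem \ref{thm:padic}. Let $\varpi$ be a uniformiser of the field, and $q$ the order of the residue field. As $G$ is adjoint, the cocharacter lattice of a split maximal torus is $\bigoplus_j\ZZ\omega_j\cong\ZZ^\ell$.

We keep the previous notation, with the following changes. The sets $\fa^+$, $\fa_J$ and $\fa_J^+$ consist of lattice points, and integrals over them are sums. The element $e^H$ is $H(\varpi^{-1})$, and each exponential $e^{\mu(H)}$ is replaced by $q^{\mu(H)}$. The multiplier $m$ is a $W$-invariant function on the dual torus. Functions on $G/K$ are identified with right $(S\cap K)$-invariant functions on $S=\bar N\rtimes\ZZ^\ell$.

Then \eqref{eq:k}, \eqref{eq:polar}, \eqref{eq:HC}, \eqref{eq:transf}, \eqref{eq:abel} and the bound for $\varphi_0$ remain valid \cite{Mac,Wa}. The distance in \eqref{eq:HC} is that of the building. The factor $\delta(H)$ in \eqref{eq:polar} is now a positive number that depends only on $\{j:\alpha_j(H)=0\}$. Macdonald's formula \cite{Mac} replaces \eqref{eq:inv} with
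\begin{equation}\label{eq:mac}
\kappa(H)=c\,q^{-\rho(H)}\int m(\lambda)\,\gamma(\lambda)\,q^{i\lambda(H)}\dd\lambda,\qquad\gamma(\lambda)=\prod_{\alpha\in\Sigma^+}\frac{1-q^{i\lambda(\alpha^\vee)}}{1-q^{-1+i\lambda(\alpha^\vee)}}.
\end{equation}
This holds for all $H\in\fa^+$, including those on the walls.

\begin{proof}[Proof of Theorem \ref{thm:padic}]
By duality, as in Section \ref{ss:cor}, we may assume that $p>2$.

Lemma \ref{lm:height} holds with the same proof. One uses the supremum norm of a $K$-invariant lattice spanned by weight vectors, and takes for $v^*$ the highest weight coordinate.

For the lower bound, note that $\kappa\in L^{p'}(G)$ when $T_m$ is bounded on $L^p(G/K)$, while $\varphi_0\in L^p(G)$. So \eqref{eq:abs} holds, and the F{\o}lner argument of Section \ref{ss:lower} applies.

For the upper bound, multiply $\check m$ by finitely supported, $W$-invariant, positive definite cutoffs. As in Section \ref{ss:upper}, this reduces us to the case where $\check m$ has finite support, so that $\kappa$ has compact support. We prove that
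\begin{equation}\label{eq:two}
\|T_m\|\lesssim\|q^{\rho+\eta}\kappa\|_\crn\lesssim\|m\|_{p,\eta}.
\end{equation}

Consider the first inequality. In the proof of Lemma \ref{lm:straight}, round $L$ up to an integer. Write $u(\bar n)=u_0u_1$, where $u_0\in N\cap G_J$ and $u_1$ lies in the unipotent group with Lie algebra $\fn_J$. By \eqref{eq:HC}, if $C_0$ is large, the root coordinates of $u_1$ have absolute value at most $q^L$. Hence $e^{-H_0-x}u_1e^{H_0+x}\in K$ for all $x\in\fa_J^+$. The Iwasawa decomposition of $u_0e^{H_0}$ in $G_J$ then gives
\[
k(\bar n)e^{H_0+x}K=s_0e^xK\qquad\forall x\in\fa_J^+ ,
\]
and \eqref{eq:s0} follows as before. So the proof of Proposition \ref{prop:flats} applies, with $B(y)$ equal to the identity and without $\Heat_t$. The factor $\delta$ is harmless, because it is constant on each orthant that occurs in the corner norm.

Consider now the second inequality. On a lattice, $\|k\|_\slc\leq\|k\|_{\Cv_p}$. The function $\gamma$ is holomorphic near the set where $\Im\lambda$ is dominant, so each $\gamma(\cdot+i\eta_E)$ has an absolutely convergent Fourier series. Let
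\[
k(H)=q^{\eta(H)}\int m(\lambda)\gamma(\lambda)q^{i\lambda(H)}\dd\lambda .
\]
A shift of contour and Lemma \ref{lm:convex} give $\|q^{\eta_E-\eta}k\|_\slc\lesssim\|m\|_{p,\eta}$ for all $E$. The proof of \eqref{eq:trunc}, with $\mu=0$ and $H_1=H_0$, yields $\|k\|_\crn\lesssim\|m\|_{p,\eta}$. By \eqref{eq:mac}, $q^{\rho+\eta}\kappa=ck$ on $\fa^+$. This proves \eqref{eq:two}.
\end{proof}

\end{document}
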